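# The coverage-proportion limit theorem without a functional limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Glynn proved that the proportion of time a conventional confidence interval covers its target converges in law to the time Brownian motion spends between two square-root boundaries. Their proof uses weak convergence in Skorokhod space. We give a proof of a few lines that looks at only finitely many sample sizes at a time. It needs neither tightness of paths nor strong consistency of the variance estimator. For the sample mean, the ordinary central limit theorem replaces Donsker's theorem.

## 1. The theorem and previous work

Let $\alpha(t)$, $t>0$, be an estimator of $\alpha\in\mathbb R$, and let $s(t)$ be an estimator of a constant $\sigma>0$. Both are jointly measurable in time and chance, as every right-continuous process is. Fix $z>0$, let $B$ be a standard Brownian motion, and put

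$$
\mathscr I(t)=\Big[\alpha(t)-\frac{z\,s(t)}{\sqrt t},\ \alpha(t)+\frac{z\,s(t)}{\sqrt t}\Big],
$$

$$
\mathscr P(t)=\frac1t\int_0^t \mathbf 1\{\alpha\in\mathscr I(r)\}\,dr,
\qquad
Z=\int_0^1\mathbf 1\{|B(u)|\le z\sqrt u\}\,du .
$$

The main theorem of Fischer and Glynn [5, Theorem 1] states that $\mathscr P(t)\Rightarrow Z$ as $t\to\infty$ under two assumptions:

- **(A1)** $\big(\sqrt t\,(\alpha(tu)-\alpha)\big)_{u>0}\Rightarrow\big(\sigma B(u)/u\big)_{u>0}$ in the Skorokhod space $D(0,\infty)$.
- **(A2)** $s(t)\to\sigma$ almost surely.

We prove the following stronger statement.

**Theorem.** *Suppose that, as $t\to\infty$:*

- **(H1)** *the finite-dimensional distributions of $\big(\sqrt t\,(\alpha(tu)-\alpha)\big)_{u>0}$ converge to those of $\big(\sigma B(u)/u\big)_{u>0}$;*
- **(H2)** *$s(t)\to\sigma$ in probability.*

*Then $\mathscr P(t)\Rightarrow Z$.*

Weak convergence in $D(0,\infty)$ to a continuous process implies convergence of all finite-dimensional distributions [2, §13]. So (A1) implies (H1), and clearly (A2) implies (H2). The Theorem therefore contains [5, Theorem 1] in full.

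**Credit and what is new.** To my knowledge, the proof in [5] is the only previous proof of that result. The tool used here, computing the moments of an occupation time by Fubini's theorem, is classical and goes back at least to Kac [7]. Aurzada, Döring and Pitters [1] recently used it to give an elementary proof of the arcsine law. It is also known in general that limit theorems for integral functionals can follow from finite-dimensional convergence; see Cremers and Kadelka [4] and Bogachev and Miftakhov [3].

I claim no novelty for these ideas, and I invoke no result from these papers. The contribution is a direct proof of the coverage theorem that removes its path-space arguments, together with the weaker hypotheses this allows.

## 2. The proof

Put

$$
Y_t(u)=\sqrt{tu}\,|\alpha(tu)-\alpha|-z\,s(tu),
\qquad
Y(u)=\sigma\,|B(u)|/\sqrt u-z\sigma .
$$

Then $\mathscr P(t)=\int_0^1\mathbf 1\{Y_t(u)\le0\}\,du$ and $Z=\int_0^1\mathbf 1\{Y(u)\le0\}\,du$.

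For fixed $u_1,\dots,u_m>0$, (H1), (H2) and Slutsky's lemma give $\max_iY_t(u_i)\Rightarrow\max_iY(u_i)$. The limit has no atom at $0$, because no $Y(u_i)$ has one. By Fubini's theorem and bounded convergence, for every $m\ge1$,

$$
\mathbb E\big[\mathscr P(t)^m\big]
=\int_{(0,1)^m}\mathbb P\Big(\max_iY_t(u_i)\le0\Big)\,d\mathbf u
\ \longrightarrow\
\int_{(0,1)^m}\mathbb P\Big(\max_iY(u_i)\le0\Big)\,d\mathbf u
=\mathbb E\big[Z^m\big].
$$

Both $\mathscr P(t)$ and $Z$ lie in $[0,1]$, where every continuous function is a uniform limit of polynomials. Hence $\mathscr P(t)\Rightarrow Z$. ∎

## 3. What has been removed

The proof in [5] is also brief on the page, but it rests on three statements about path space.

1. The functional $x\mapsto\int_0^1\mathbf 1\{\sqrt u\,|x(u)|\le z\}\,du$ on $D(0,\infty)$ is continuous at almost every limit path. This combines a continuity criterion, stated there without proof, with a computation showing that Brownian motion spends no time on the boundary.
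2. The studentized process $u\mapsto\sqrt t\,(\alpha(tu)-\alpha)/s(tu)$ converges in $D(0,\infty)$. This is also stated without proof. It relies on control of $s(tu)$ locally uniformly in $u$, which (A2) supplies.
3. The mapping theorem for almost surely continuous functionals on $D(0,\infty)$ combines the first two statements.

Section 2 uses none of these. Its only tools are Slutsky's lemma for random vectors, Fubini's theorem, bounded convergence and the Weierstrass approximation theorem. It needs no truncation near $u=0$, no discretization and no coupling. It also never divides by $s(t)$, which may vanish.

The saving is larger for the motivating case of [5], the sample mean. There, verifying (A1) takes Donsker's theorem, whereas (H1) follows from the ordinary central limit theorem. Section 4 gives this verification. It also gives an example in which statement 2 is false while our proof still applies, so the path-space work cannot be hidden in our argument.

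## 4. Consequences

Nothing in this section is needed for the Theorem.

### Sample means and asymptotically linear estimators

**Corollary 1.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. with mean $0$ and variance $\sigma^2\in(0,\infty)$, and let $S_n=\xi_1+\dots+\xi_n$. Suppose that*

$$
\hat\alpha_n=\alpha+S_n/n+o_P(n^{-1/2})
\qquad\text{and}\qquad
s_n\to\sigma\ \text{ in probability}.
$$

*Then*

$$
\frac1n\sum_{k=1}^n\mathbf 1\big\{\sqrt k\,|\hat\alpha_k-\alpha|\le z s_k\big\}\Rightarrow Z .
$$

*Proof.* Set $\alpha(t)=\hat\alpha_{\lceil t\rceil}$ and $s(t)=s_{\lceil t\rceil}\sqrt{t/\lceil t\rceil}$. The displayed average is then exactly $\mathscr P(n)$, and (H2) holds.

Let $0=u_0<u_1<\dots<u_m$ and $S_0=0$. The increments $t^{-1/2}(S_{\lceil tu_i\rceil}-S_{\lceil tu_{i-1}\rceil})$ are independent. By the central limit theorem, the $i$-th converges in law to $N(0,\sigma^2(u_i-u_{i-1}))$. Thus $(t^{-1/2}S_{\lceil tu_i\rceil})_i\Rightarrow(\sigma B(u_i))_i$. For each fixed $u>0$,

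$$
\sqrt t\,(\alpha(tu)-\alpha)=\frac{t}{\lceil tu\rceil}\cdot\frac{S_{\lceil tu\rceil}}{\sqrt t}+o_P(1),
$$

so (H1) holds and the Theorem applies. ∎

For the sample mean of i.i.d. data with finite positive variance, the $o_P$ term is zero, and the sample standard deviation is consistent by the weak law of large numbers. This recovers the i.i.d. result in the introduction of [5].

### The hypotheses are strictly weaker

We use the familiar fact that adding a coboundary can destroy tightness without affecting the central limit theorem; see, for example, [6].

Let the $\xi_k$ be standard normal. Independently of them, let $V_0,V_1,\dots$ be i.i.d. with $\mathbb P(V_0>x)=x^{-3/2}$ for $x\ge1$. The observations $\xi_k+V_k-V_{k-1}$ form a stationary sequence with mean $\alpha=0$. Their sample mean is

$$
\hat\alpha_n=S_n/n+(V_n-V_0)/n .
$$

Corollary 1 applies with $\sigma=1$, both for $s_n=1$ and for $s_n=1+V_n/\sqrt n$.

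Let $\kappa=\kappa_n$ be the index $k\in(n,2n]$ that maximizes $V_k$. For every $K\ge1$,

$$
\mathbb P(V_\kappa\le K\sqrt n)=\big(1-K^{-3/2}n^{-3/4}\big)^n\to0,
$$

so $V_\kappa/\sqrt n\to\infty$ in probability. Since $\kappa$ is independent of the $\xi_k$, the variable $\sqrt n\,S_\kappa/\kappa$ has second moment at most $1$. Therefore

$$
\sup_{1\le u\le2}\sqrt n\,|\alpha(nu)|
\ \ge\ \frac{\sqrt n\,S_\kappa}{\kappa}+\frac{V_\kappa}{2\sqrt n}-\frac{V_0}{\sqrt n}
\ \longrightarrow\ \infty
\quad\text{in probability}.
$$

So (A1) fails, and with $s_n=1$ statement 2 of Section 3 fails as well. With $s_n=1+V_n/\sqrt n$ we have $s_\kappa\to\infty$ in probability, so both (A1) and (A2) fail.

### Confidence regions

The same proof gives the multivariate version [5, Theorem 3], whose proof is omitted there. We restore the time normalizations and the matrix inverse that are missing from its printed formulation.

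**Corollary 2.** *Let $\alpha(t),\alpha\in\mathbb R^d$, let $C$ be symmetric positive definite, and let $B_d$ be a standard $d$-dimensional Brownian motion. Suppose that (H1) holds with limit $C^{1/2}B_d(u)/u$, and that a jointly measurable matrix process $v(t)$ converges to $C$ in probability. Read $v(t)^{-1}$ as $0$ when $v(t)$ is singular. Then*

$$
\frac1t\int_0^t\mathbf 1\big\{r\,(\alpha(r)-\alpha)^{\top}v(r)^{-1}(\alpha(r)-\alpha)\le z^2\big\}\,dr
\ \Rightarrow\
\int_0^1\mathbf 1\{|B_d(u)|\le z\sqrt u\}\,du .
$$

*The limit equals $\int_0^\infty e^{-r}\,\mathbf 1\{|\beta(r)|\le z\}\,dr$, where $\beta$ is a stationary Ornstein–Uhlenbeck process with covariance $e^{-|r-r'|/2}I_d$.*

*Proof.* Inversion is continuous at $C$, so $v(t)^{-1}\to C^{-1}$ in probability. Repeat Section 2 with

$$
Y_t(u)=tu\,(\alpha(tu)-\alpha)^{\top}v(tu)^{-1}(\alpha(tu)-\alpha)-z^2,
\qquad
Y(u)=|B_d(u)|^2/u-z^2 .
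$$

Each $Y(u)$ is a shifted chi-square variable, so it has no atoms.

For the last assertion, substitute $u=e^{-r}$. The process $\beta(r)=e^{r/2}B_d(e^{-r})$ is continuous, centered and Gaussian, with the stated covariance. ∎

## References

1. F. Aurzada, L. Döring and H. H. Pitters, *Occupation times and areas derived from random sampling*, arXiv:2406.09886 (2024).
2. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
3. V. I. Bogachev and A. F. Miftakhov, *On weak convergence of finite-dimensional and infinite-dimensional distributions of random processes*, Theory Stoch. Process. 21(37) (2016), no. 1, 1–11.
4. H. Cremers and D. Kadelka, *On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L^E_p$*, Stochastic Process. Appl. 21 (1986), 305–317.
5. M. Fischer and P. W. Glynn, *On the proportion of time that a conventional confidence interval covers*, arXiv:2610.24668 (2026).
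6. D. Giraudo and D. Volný, *A strictly stationary β-mixing process satisfying the central limit theorem but not the weak invariance principle*, arXiv:1304.7960 (2013).
7. M. Kac, *On distributions of certain Wiener functionals*, Trans. Amer. Math. Soc. 65 (1949), 1–13.
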